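# Drift estimation for subdiffusive Volterra processes on a fixed time interval: identifiability and optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a real Volterra process whose drift $b$ is integrated against the kernel $u^{\beta-1}/\Gamma(\beta)$, and whose noise is fractional with Hurst index $H<\min(\beta,1/2)$. The overdamped fractional Langevin equation is the case $H=\beta/2$. A single path is sampled at $n$ times of a fixed interval, and the noise is not small. We show that a nonlinear drift can be estimated in this setting if and only if $\beta\le1/2$. For $\beta>1/2$ all drifts give equivalent laws, whereas for $\beta\le1/2$ the path determines $b$ on its range, up to an additive constant. For a parametric drift, the minimax rate is $n^{\beta-1/2}$ if $\beta<1/2$ and $(\log n)^{-1/2}$ if $\beta=1/2$. It is attained by a minimum contrast estimator.

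## 1 Introduction

A standard model for a particle in a viscoelastic medium is the overdamped fractional Langevin equation
$$
\frac1{\Gamma(1-\beta)}\int_0^t(t-s)^{-\beta}\dot X_s\,ds=b(X_t)+\eta_t. \tag{1}
$$
Here $\beta\in(0,1)$, $b$ is the force, and $\eta$ is a Gaussian noise with covariance proportional to $|t-s|^{-\beta}$. Without force, the mean squared displacement grows as $t^\beta$. Kou and Xie [16] and Kou [15] used this equation for the fluctuations of a protein. Small exponents occur in practice: $\beta=1/2$ for a monomer of a Rouse chain, and $\beta\approx0.4$ for bacterial chromosomal loci [25]. Well-posedness is studied in [17], and numerical approximation in [8].

In integral form, (1) is a special case of the Volterra equation
$$
X_t=x_0+\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}b(X_s)\,ds+G_t, \tag{2}
$$
where $G$ is a multiple of a fractional Brownian motion of index $H=\beta/2$ (see [17]). We allow any $H<\min(\beta,1/2)$. We also allow $G$ to be a Riemann–Liouville process, so that (2) covers Brownian Volterra equations with additive noise and different kernels for the drift and the noise.

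For equations with fractional noise, consistency of drift estimators is usually obtained by letting the time horizon grow (see [12, 20] and the survey [3]), by letting the noise vanish, or by observing many paths. When $\beta=1$ some such asymptotic is necessary, since by Girsanov's theorem different drifts give equivalent laws on a bounded interval [19]. In this work we determine when the drift of (2) can be recovered without any of them, and at which rate.

The answer depends only on $\beta$. Two drifts give equivalent laws on $[0,1]$ if and only if $\beta>1/2$ or their difference is constant (Theorem 3.1). The reason is that the drift changes the local variance of an increment of length $h$ by a relative amount of order $h^\beta b'(X_t)$, while an average of $1/h$ squared increments has fluctuations of order $h^{1/2}$. For $\beta\le1/2$ and a smooth family $b(\cdot,\theta)$, we prove that the minimax rate for estimating $\theta$ from $(X_{i/n})_{0\le i\le n}$ is
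$$
r_n=n^{\beta-1/2}\quad\text{if }\beta<1/2,\qquad r_n=(\log n)^{-1/2}\quad\text{if }\beta=1/2 \tag{3}
$$
(Theorems 4.1 and 4.3). For $\beta<1/2$ the estimator is asymptotically mixed normal (Theorem 4.2).

The closest earlier results concern other models. Cheridito [5] and van Zanten [23] found when a smoother component can be detected in a sum of fractional Brownian motions. Chong, Delerue and Li [6] and Chong, Delerue and Mies [7] estimate such components from high frequency data. Huebner and Rozovskii [13] found a similar threshold for linear parabolic SPDEs. When $b$ is linear, (2) is Gaussian, and the value $1/2$ is the one suggested by the classical spectral criteria for equivalence [14]. For a nonlinear drift we know of no earlier proof of the dichotomy, no consistent estimator on a fixed interval, and no lower bound.

There are two difficulties. First, the quadratic variation has bias terms of orders $h^{2\beta},h^{\beta+2H},\dots$, and the number of those exceeding $h^{1/2}$ is unbounded as $\beta\to0$. Iterative bias corrections appear in [6]. We do not compute the terms, but remove them by a recursion over finitely many time scales. The recursion uses the Markov property of forward curves [1, 24], and is in the spirit of the multiscale proof of the Boltzmann–Gibbs principle in [11].

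Second, the laws of the paths are singular, so the lower bound cannot come from Girsanov's theorem. Following Gobet [10], we represent the score of the sample by a Skorokhod integral. Its integrand is obtained by applying the first kind resolvent of the noise kernel [2] to an interpolated path, a discrete inversion used by Gloter and Yoshida [9].

Section 2 describes the model. Section 3 proves the dichotomy. Section 4 contains the estimator and the lower bound. Three technical lemmas are collected in the Appendix.

## 2 Model

Let $W$ be a two-sided Brownian motion, and let $\mathcal F_t$ be the completed $\sigma$-field generated by its increments before $t$. For $\gamma>0$ put $K_\gamma(u)=u^{\gamma-1}\mathbb 1_{u>0}/\Gamma(\gamma)$. If $\star$ denotes convolution on $[0,\infty)$, then $K_\gamma\star K_{\gamma'}=K_{\gamma+\gamma'}$. We fix
$$
0<H<1/2,\qquad H<\beta\le1,\qquad \alpha=H+1/2,\qquad K=K_\beta .
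$$
The noise is $G=G^0+g$, where $G^0_t=\int_0^tK_\alpha(t-s)\,dW_s$ and
$$
\text{either}\quad g=0\qquad\text{or}\qquad g_t=\int_{-\infty}^0\big[K_\alpha(t-s)-K_\alpha(-s)\big]dW_s .
$$
In the second case $G$ is a multiple of fractional Brownian motion. The process $X$ is the continuous solution of $X=x_0+K\star b(X)+G$, observed on $[0,1]$. The exponents $H$ and $\beta$ are known. Another horizon, or a known factor in front of $G$, is removed by rescaling time and space.

**A1.** The function $b:\mathbb R\to\mathbb R$ is $\mathcal C^2$, and $b$, $b'$, $b''$ are bounded.

Under A1, Picard iteration gives existence and uniqueness path by path. Unbounded drifts are treated in Remark 4.5.

We write $\|\cdot\|_p$ for the norm of $\mathbf L^p(\Omega)$, $\|\cdot\|$ for the norm of $\mathbf L^2(0,1)$, and $|\cdot|_\infty$ for a supremum norm. All processes are considered up to time $4$ at most. The constants $C$ and $\kappa>0$ may change from line to line. They do not depend on $x_0$ or on the sampling step, and they depend on $b$ only through bounds on $b$ and its derivatives. For a random variable, $Z=O(a)$ means $\|Z\|_p\le C_pa$ for all $p<\infty$, and $Z=O_2(a)$ means $\|Z\|_2\le Ca$.

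By Itô's isometry and Lemma 5.1,
$$
g'_t=O(t^{H-1}),\qquad g''_t=O(t^{H-2}), \tag{4}
$$
$$
X_t-X_s=O(|t-s|^H),\qquad |(X-G)_t-(X-G)_s|\le C|t-s|^\beta. \tag{5}
$$
If $X$ is constant on $[0,1]$, then $G$ is a multiple of $t^\beta$ there. Hence $X$ is non-constant outside a null set which does not depend on $b$.

## 3 Identification of the drift

### 3.1 Main result

Let $P_b$ be the law of $X$ on the space of continuous paths on $[0,1]$ starting from $x_0$.

**Theorem 3.1.** *Assume that $b_1$ and $b_2$ satisfy A1.*

1. *If $\beta>1/2$, then $P_{b_1}$ and $P_{b_2}$ are equivalent.*
2. *Let $\beta\le1/2$, and let $\mathcal E$ be the set of paths on whose range $b_1-b_2$ is constant. The restrictions of $P_{b_1}$ and $P_{b_2}$ to $\mathcal E$ are equivalent, and their restrictions to $\mathcal E^c$ are mutually singular. In particular, $P_{b_1}$ and $P_{b_2}$ are equivalent if and only if $b_1-b_2$ is constant. They are mutually singular if $b_1-b_2$ is constant on no interval of positive length containing $x_0$.*

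The singularity comes from an explicit reconstruction of $b'$. From now on $\beta\le1/2$, except in the proof of the first assertion above. Put
$$
c_0=\frac1{\Gamma(2H+1)\sin(\pi H)},\qquad c_1=\frac{2\cos(\pi\beta/2)}{\Gamma(2H+\beta+1)\sin\big(\pi(H+\beta/2)\big)}>0 .
$$
For a step $h\in(0,1]$, let $t_i=ih$ and $\Delta_iX=X_{t_{i+1}}-X_{t_i}$, and set
$$
Q_i=h^{-2H}(\Delta_iX)^2,\qquad V^h_t=\frac{h^{1-\beta}}{c_1}\sum_{0\le i<\lfloor t/h\rfloor}(Q_i-c_0).
$$
With $J_n=\lfloor\log_2n\rfloor$, we define a function of $(X_{i/n})_{0\le i\le n}$ by
$$
\widehat F^n=V^{1/n}\quad\text{if }\beta<\tfrac12,\qquad\qquad \widehat F^n=\frac1{J_n}\sum_{j=0}^{J_n-1}V^{2^j/n}\quad\text{if }\beta=\tfrac12 .
$$

**Theorem 3.2.** *Assume A1 and $\beta\le1/2$. Then, for all $n\ge2$,*
$$
\sup_{t\in[0,1]}\Big\|\widehat F^n_t-\int_0^tb'(X_s)\,ds\Big\|_2\le C(r_n+n^{-\kappa}).
$$

### 3.2 Expansion of the quadratic variation

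Let $f_\gamma(u)=K_\gamma(u)-K_\gamma(u-1)$. We introduce the stationary Gaussian sequence
$$
\xi_i=h^{-1/2}\int_{\mathbb R}f_\alpha(i+1-s/h)\,dW_s,\qquad \zeta_i=h^{-1/2}\int_{\mathbb R}f_{\alpha+\beta}(i+1-s/h)\,dW_s .
$$
For $1/2<\gamma<3/2$ we have $|f_\gamma(u)|\le Cu^{\gamma-2}$ when $u\ge2$, and hence
$$
\Big(\int_j^\infty f_\gamma(u)^2du\Big)^{1/2}\le C(1+j)^{\gamma-3/2},\qquad j\ge0. \tag{6}
$$
The Fourier transform of $f_\gamma$ is $(1-e^{-\mathrm i\omega})(\mathrm i\omega)^{-\gamma}$. Moreover,
$$
\frac1{2\pi}\int_{\mathbb R}\frac{|1-e^{\mathrm i\omega}|^2}{|\omega|^{1+2s}}\,d\omega=\frac1{\Gamma(2s+1)\sin(\pi s)},\qquad 0<s<1 .
$$
Plancherel's formula therefore gives $\mathbb E[\xi_i^2]=c_0$ and $2\mathbb E[\xi_i\zeta_i]=c_1$. We set
$$
N^h_t=h^{1/2}\sum_{0\le i<\lfloor t/h\rfloor}(\xi_i^2-c_0).
$$

**Lemma 3.3.** *Assume A1. For $t_i\le2$,*
$$
Q_i=\xi_i^2+2h^\beta b'(X_{t_i})\,\xi_i\zeta_i+O\big(h^{\beta+\kappa}+(i+1)^{H-1}\big).
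$$

*Proof.* By the stochastic Fubini theorem, $K\star G^0(t)=\int_0^tK_{\alpha+\beta}(t-s)\,dW_s$. By (4), $(K\star g)'(t)=K\star g'(t)=O(t^{H+\beta-1})$. We bound the contribution of $s<0$ to $\xi_i$ and $\zeta_i$ by (6), and obtain
$$
\frac{\Delta_iG}{h^H}=\xi_i+O\big((i+1)^{H-1}\big),\qquad \frac{\Delta_i(K\star G)}{h^{H+\beta}}=\zeta_i+O\big((i+1)^{H+\beta-1}\big). \tag{7}
$$

Put $X_r=x_0$ and $G_r=0$ for $r<0$, and choose $\gamma$ with $H<\gamma<\min(2H,\beta)$. Taylor's formula and (5) give, for all $r\le t_{i+1}$,
$$
b(X_r)-b(X_{t_i})=b'(X_{t_i})(G_r-G_{t_i})+O(|r-t_i|^\gamma).
$$
We apply the identity (16) of Lemma 5.1 to $b(X)-b(x_0)$ and to $G$. Since $\gamma<1-\beta$, the bound (17) yields
$$
\Delta_i(K\star b(X))=b(x_0)\Delta_iK_{\beta+1}+b'(X_{t_i})\Delta_i(K\star G)+O(h^{\beta+\gamma}).
$$
As $(i+1)h\le3$ and $\beta>H$, both $h^{-H}\Delta_iK_{\beta+1}$ and $h^\beta(i+1)^{H+\beta-1}$ are at most $C(i+1)^{H-1}$. With (7) we deduce
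$$
h^{-H}\Delta_iX=\xi_i+h^\beta b'(X_{t_i})\zeta_i+O\big(h^{\beta+\gamma-H}+(i+1)^{H-1}\big).
$$
The lemma follows by taking the square. ∎

**Proposition 3.4.** *Assume A1. Uniformly in $t\in[0,1]$ and $h\in(0,1]$,*
$$
V^h_t=\int_0^tb'(X_s)\,ds+c_1^{-1}h^{1/2-\beta}N^h_t+O_2(h^\kappa).
$$

*Proof.* The remainders of Lemma 3.3 contribute $O(h^\kappa+h^{1-\beta-H})$ to $V_t^h$. By (5), the integral differs from its Riemann sum by $O(h^H)$. It remains to show that
$$
h\sum_{i<\lfloor t/h\rfloor}b'(X_{t_i})(2\xi_i\zeta_i-c_1)=O_2(h^\kappa).
$$
By (6) and the Cauchy–Schwarz inequality, the covariances between $(\xi_i,\zeta_i)$ and $(\xi_j,\zeta_j)$ are bounded by $C(1+|i-j|)^{H+\beta-1}$. By Wick's formula, a sum of at most $M$ consecutive variables $2\xi_i\zeta_i-c_1$ is then $O_2(M^{1-\kappa})$.

Split the indices into blocks of length $M=\lceil h^{-1/2}\rceil$, and replace $b'(X_{t_i})$ by its value at the start of the block. This costs $O((Mh)^H)$. Since $b'$ is bounded, what remains is $O_2(M^{-\kappa})$. ∎

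### 3.3 Proof of Theorems 3.1 and 3.2

We begin with Theorem 3.2. For $\beta<1/2$ it follows from Proposition 3.4 and Lemma 5.2(1). For $\beta=1/2$, apply the proposition with the steps $h_j=2^j/n$. We have $\sum_{j<J_n}h_j^\kappa\le C$, and Lemma 5.2(2) gives
$$
\Big\|\sum_{j<J_n}N^{h_j}_t\Big\|_2^2\le C\sum_{j,l<J_n}2^{-|j-l|/2}\le CJ_n .
$$
Dividing by $J_n$ proves Theorem 3.2.

We turn to Theorem 3.1. Let $X$ have drift $b_1$, and put $\phi=(b_1-b_2)(X)$. Suppose that $u$ is adapted, satisfies Novikov's condition, and solves $K_\alpha\star u=K\star\phi$. Then $X$ solves the equation with drift $b_2$ driven by $W+\int_0^\cdot u_s\,ds$. The Girsanov change of measure preserves the law of $g$, which is $\mathcal F_0$-measurable. Hence $P_{b_1}$ and $P_{b_2}$ are equivalent.

*The case $\beta>1/2$.* If $\beta\ge\alpha$, take the bounded process $u=K_{\beta-\alpha}\star\phi$, with $u=\phi$ when $\beta=\alpha$. Otherwise $\mu=\alpha-\beta$ lies in $(0,H)$. Choose $\gamma<H$ and $\lambda<1$ with $\lambda\gamma>\mu$, and let $R$ be the $\gamma$-Hölder seminorm of $G$ on $[0,1]$. Since $\phi$ is bounded,
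$$
|\phi_t-\phi_s|\le C(1+R)^\lambda|t-s|^{\lambda\gamma}.
$$
For a function that is Hölder of order larger than $\mu$, the Marchaud derivative
$$
u_t=\frac1{\Gamma(1-\mu)}\Big(\frac{\phi_t}{t^\mu}+\mu\int_0^t\frac{\phi_t-\phi_s}{(t-s)^{1+\mu}}\,ds\Big)
$$
satisfies $K_\mu\star u=\phi$ (see [22, §13]). Thus $K_\alpha\star u=K\star\phi$ and $\|u\|^2\le C(1+R)^{2\lambda}$. Novikov's condition follows from Fernique's theorem.

*The case $\beta\le1/2$.* Let $c=(b_1-b_2)(x_0)$. The function $u=cK_{\beta+1-\alpha}$ is square integrable because $\beta>H$, so $P_{b_1}$ and $P_{b_1-c}$ are equivalent. A path in $\mathcal E$ solves the equation with drift $b_1-c$ if and only if it solves the equation with drift $b_2$. By pathwise uniqueness, $P_{b_1-c}$ and $P_{b_2}$ agree on $\mathcal E$. This proves the equivalence on $\mathcal E$.

By Theorem 3.2 there is a subsequence along which, for $k=1,2$, the set
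$$
\Omega_k=\Big\{x:\ \widehat F^n_t(x)\to\int_0^tb_k'(x_s)\,ds\ \text{ for all rational }t\in[0,1]\Big\}
$$
has full $P_{b_k}$-measure. On $\Omega_1\cap\Omega_2$ the function $(b_1'-b_2')(x_s)$ vanishes identically, so $\Omega_1\cap\Omega_2\subset\mathcal E$. This proves the singularity on $\mathcal E^c$.

Finally, $X_1-G_1$ is bounded, so $X$ visits any given point with positive probability. Hence $P_{b_1}(\mathcal E^c)>0$ unless $b_1-b_2$ is constant. The last assertion holds because $X$ is almost surely non-constant. ∎

## 4 Statistical application

The drift is now $b(\cdot,\theta^\star)$, where $\theta^\star$ belongs to a compact convex set $\Theta\subset\mathbb R^d$ with non-empty interior. We take $h=1/n$ and observe $(X_{t_i})_{0\le i\le n}$. The law of this sample under the parameter $\theta$ is denoted by $P^n_\theta$. By Theorem 3.1 no estimator is consistent when $\beta>1/2$, and we keep the assumption $\beta\le1/2$.

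**A2.** The function $b:\mathbb R\times\mathbb R^d\to\mathbb R$ is $\mathcal C^\infty$, and it is bounded together with each of its derivatives.

**A3.** Let $I$ be any interval of positive length containing $x_0$. The map $\theta\mapsto\partial_xb(\cdot,\theta)|_I$ is injective on $\Theta$. For each $\theta\in\Theta$, the functions $\partial_{\theta_k}\partial_xb(\cdot,\theta)$, $1\le k\le d$, are linearly independent on $I$.

The estimator compares $Q_i$ with a centering $\Psi_n(X_{t_i},\theta)$. For $\beta=1/2$ we take
$$
\Psi_n=c_0+c_1h^{1/2}\partial_xb .
$$
For $\beta<1/2$ a more accurate centering is needed, which we now construct.

For a continuous curve $m$, let $Y=Y^{m,\theta}$ solve $Y=m+K\star b(Y,\theta)+G^0$. Its forward curve at time $s$ is
$$
S_s(m,\theta)(u)=m_{s+u}+\int_0^sK(s+u-r)\,b(Y_r,\theta)\,dr+\int_0^sK_\alpha(s+u-r)\,dW_r,\qquad u\ge0. \tag{8}
$$

Fix $e^*\in(\frac1{2-2H},1)$ and put $\epsilon=\min\big(H(1-e^*),\frac12-H\big)$. Choose an integer $J$ with $e^*(1+\epsilon)^{1-J}\le\epsilon$, and define the scales
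$$
e_0=0,\qquad e_j=e^*(1+\epsilon)^{j-J}\ \ (1\le j\le J),\qquad k_j=\lceil n^{e_j}\rceil,\qquad \ell_j=k_jh .
$$
We take $n$ so large that $2\ell_j\le\ell_{j+1}\le1$ for all $j<J$.

We identify a real number with a constant curve. Starting from $\Phi_0(m,\theta)=h^{-2H}\mathbb E[(Y_h^{m,\theta}-m_0)^2]$, we define for $0\le j<J$
$$
\begin{aligned}
\psi_{j+1}(x,\theta)&=\mathbb E\big[\Phi_j(S_{\ell_{j+1}}(x,\theta),\theta)\big],\\
\Phi_{j+1}(m,\theta)&=\mathbb E\big[\Phi_j(S_{\ell_{j+1}}(m,\theta),\theta)\big]-\psi_{j+1}(m_0,\theta).
\end{aligned} \tag{9}
$$
Lemma 4.6 shows that these functions are well defined. The centering is $\Psi_n=\psi_1+\dots+\psi_J$. It is a deterministic function of $(x,\theta)$ that depends only on the model.

In both cases we set
$$
F^n_t(\theta)=\frac{h^{1-\beta}}{c_1}\sum_{i<\lfloor nt\rfloor}\big(\Psi_n(X_{t_i},\theta)-c_0\big),\qquad \mathbb C_n(\theta)=\int_0^1\big(\widehat F^n_t-F^n_t(\theta)\big)^2dt .
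$$
The estimator $\widehat\theta_n$ is any measurable minimizer of $\mathbb C_n$ over $\Theta$.

### 4.1 Statistical results

Recall the rate $r_n$ from (3).

**Theorem 4.1.** *Assume A2, A3 and $\beta\le1/2$. Then*
$$
\lim_{a\to\infty}\ \limsup_{n\to\infty}\ \sup_{\theta\in\Theta}P^n_\theta\big(|\widehat\theta_n-\theta|\ge a\,r_n\big)=0 .
$$

To describe the limit law, put
$$
F_t(\theta)=\int_0^t\partial_xb(X_s,\theta)\,ds,\qquad \mathcal I=\int_0^1\partial_\theta F_t(\theta^\star)\,\partial_\theta F_t(\theta^\star)^{\top}dt .
$$
Let $\varrho(j)=\frac12(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H})$ and $c_2=c_0\big(2\sum_{j\in\mathbb Z}\varrho(j)^2\big)^{1/2}$.

**Theorem 4.2.** *Assume A2, A3, $\beta<1/2$, and that $\theta^\star$ is interior to $\Theta$. Then $\mathcal I$ is almost surely invertible and, stably in law,*
$$
n^{1/2-\beta}\big(\widehat\theta_n-\theta^\star\big)\longrightarrow\frac{c_2}{c_1}\,\mathcal I^{-1}\int_0^1\partial_\theta F_t(\theta^\star)\,B_t\,dt,
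$$
*where $B$ is a Brownian motion independent of $W$.*

No estimator has a better rate.

**Theorem 4.3.** *Assume A2 and $\beta\le1/2$. For all large $n$ and all $\theta,\theta'$,*
$$
d_{TV}(P^n_\theta,P^n_{\theta'})\le C\,r_n^{-1}|\theta-\theta'| . \tag{10}
$$
*Consequently, for every $\theta^\star$ interior to $\Theta$,*
$$
\lim_{a\to0}\ \liminf_{n\to\infty}\ \inf_{\widetilde\theta_n}\ \sup_{|\theta-\theta^\star|\le r_n}P^n_\theta\big(|\widetilde\theta_n-\theta|\ge a\,r_n\big)=1,
$$
*where the infimum is over all estimators.*

**Remark 4.4.** These results determine the rate, with no logarithmic gap. We do not claim that the asymptotic variance in Theorem 4.2 is minimal. Assumption A3 involves $\partial_xb$ and not $b$ because, by Theorem 3.1, an additive constant in the drift cannot be estimated.

**Remark 4.5.** The boundedness assumptions can be removed by localization. Suppose that $b$ is smooth and that $\sup_{t\le1}|X_t|$ is tight uniformly in $\theta\in\Theta$. This holds under linear growth, for instance for the harmonic force $b(x,\theta)=-\theta x$. For each integer $R$, choose $b_R$ satisfying A2 and equal to $b$ on $[-R,R]\times\Theta$. The two solutions coincide on the event $\{\sup_{t\le1}|X_t|<R\}$.

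Letting $R\to\infty$ extends to $b$ the first assertion of Theorem 3.1, its statements on $\mathcal E$ and $\mathcal E^c$, and the second assertion of Theorem 4.3. For the estimator, use $b_R$ with $R=\lceil\max_i|X_{t_i}|\rceil+1$, which eventually equals $\lceil\sup_{t\le1}|X_t|\rceil+1$. Then $r_n^{-1}(\widehat\theta_n-\theta^\star)$ is tight for each $\theta^\star$, and Theorem 4.2 still holds.

### 4.2 Proofs of the statistical results

In Sections 4.2.1 and 4.2.2 we assume A2 and $\beta<1/2$. The bounds there are uniform in $x_0\in\mathbb R$ and $\theta\in\mathbb R^d$.

#### 4.2.1 Size of the successive corrections

For $0<\ell\le1$, let $\mathcal B_\ell$ be the space of absolutely continuous curves on $[0,2\ell]$ whose restriction to $[\ell,2\ell]$ is $\mathcal C^1$. Put
$$
[m]_\ell=\ell^{-H}\int_0^{2\ell}|m'_u|\,du+\ell^{1-H}\sup_{\ell\le u\le2\ell}|m'_u| .
$$
Then $\mathcal B_\ell\times\mathbb R^d$ is a separable Banach space for the norm $|(\phi,\vartheta)|_\ell=|\phi_0|+[\phi]_\ell+|\vartheta|$.

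Let $\Phi$ be a function on this space, where $\Phi$ and $\ell$ may depend on $n$. We say that $\Phi$ has *size $A$ at scale $\ell$* if it is $\mathcal C^\infty$ in the Fréchet sense and, for all $k\ge0$,
$$
\big|D^k\Phi(m,\theta)[z_1,\dots,z_k]\big|\le C_kA\,(1+[m]_\ell)^\nu\prod_{i=1}^k|z_i|_\ell ,
$$
with $C_k$ and $\nu$ independent of $n$.

We use three facts about the terms of (8), valid for $s\le2$.

(a) The map $(m,\theta)\mapsto b(Y^{m,\theta},\theta)$ from $\mathcal C([0,s])\times\mathbb R^d$ to $\mathcal C([0,s])$ is $\mathcal C^\infty$. It is bounded, together with each of its derivatives, by a deterministic constant. This follows from A2 and the implicit function theorem. Indeed, the operator $y\mapsto y-K\star(\partial_xb(Y,\theta)y)$ has an inverse of norm at most $\sum_k|\partial_xb|_\infty^k\,s^{k\beta}/\Gamma(k\beta+1)$.

(b) Let $\mathcal A\phi(u)=\int_0^sK(s+u-r)\phi_r\,dr$. Then $|(\mathcal A\phi)'(u)|\le K(u)|\phi|_\infty$. Since $\beta>H$, we get $|\mathcal A\phi(0)|+[\mathcal A\phi]_\ell\le C|\phi|_\infty$.

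(c) The curve $\mathcal G_u=\int_0^sK_\alpha(s+u-r)\,dW_r$ satisfies $\mathcal G'_u=O(u^{H-1})$ and $\mathcal G''_u=O(u^{H-2})$. Since $\sup_{[\ell,2\ell]}|\mathcal G'|\le|\mathcal G'_\ell|+\int_\ell^{2\ell}|\mathcal G''_u|\,du$, we get $[\mathcal G]_\ell=O(1)$. By (4), also $[g_{s+\cdot}]_\ell=O(1)$.

**Lemma 4.6.** *For $0\le j\le J$, the function $\Phi_j$ has size $A_j=h^{(1-H)e_j}$ at scale $\ell_j$. The function $\Psi_n$ and each of its derivatives are bounded uniformly in $n$.*

*Proof.* We have
$$
h^{-H}(Y_h-m_0)=h^{-H}(m_h-m_0)+h^{-H}K\star b(Y,\theta)(h)+h^{-H}G^0_h .
$$
The first term is linear in $m$ and bounded by $[m]_h$. By (a), the second term and its derivatives are bounded by $Ch^{\beta-H}$. The third is $O(1)$ and does not depend on $(m,\theta)$. Hence $\Phi_0$ has size $1$ at scale $h$.

Assume the claim for some $j<J$. Write $\ell=\ell_j$, $\ell'=\ell_{j+1}$ and
$$
\rho=(\ell')^H+(\ell/\ell')^{1-H}\le2 .
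$$
For $z=(\phi,\vartheta)\in\mathcal B_{\ell'}\times\mathbb R^d$, put $|z|_*=|\phi_0|+\rho[\phi]_{\ell'}+|\vartheta|$. Since $[\ell',\ell'+2\ell]\subset[\ell',2\ell']$, we have
$$
\sup_{[0,2\ell']}|\phi|\le|\phi_0|+(\ell')^H[\phi]_{\ell'}\le|z|_*,\qquad [\phi_{\ell'+\cdot}]_\ell\le3(\ell/\ell')^{1-H}[\phi]_{\ell'}\le3|z|_* .
$$
By these inequalities, (a) and (b), each derivative of order at least one of $(m,\theta)\mapsto(S_{\ell'}(m,\theta),\theta)$ is bounded from $|\cdot|_*$ to $|\cdot|_\ell$ by a deterministic constant. Moreover,
$$
[S_{\ell'}(m,\theta)]_\ell\le3[m]_{\ell'}+C+[\mathcal G]_\ell .
$$

Let $\widetilde\Phi(m,\theta)=\mathbb E[\Phi_j(S_{\ell'}(m,\theta),\theta)]$. By (c) we may differentiate under the expectation, and the chain rule gives
$$
\big|D^k\widetilde\Phi(m,\theta)[z_1,\dots,z_k]\big|\le C_kA_j(1+[m]_{\ell'})^\nu\prod_{i=1}^k|z_i|_* . \tag{11}
$$
Restricted to constant curves, (11) bounds $\psi_{j+1}$ and its derivatives by $C_kA_j\le C_k$.

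Let $\pi(m,\theta)=(m_0,\theta)$. This map is linear, and $\Phi_{j+1}=\widetilde\Phi-\widetilde\Phi\circ\pi$. Thus, at $y=(m,\theta)$,
$$
D^k\Phi_{j+1}(y)[z_1,\dots,z_k]=D^k\widetilde\Phi(y)[z_1,\dots,z_k]-D^k\widetilde\Phi(\pi y)[\pi z_1,\dots,\pi z_k].
$$
We replace $y,z_1,\dots,z_k$ by their images under $\pi$, one at a time. For $y$ we use the mean value inequality and (11) at order $k+1$. We have
$$
|y-\pi y|_*=\rho[m]_{\ell'},\qquad |z_i-\pi z_i|_*\le\rho|z_i|_{\ell'},\qquad |\pi z_i|_*\le|z_i|_*\le2|z_i|_{\ell'},
$$
so each replacement produces a factor $\rho$. Hence $\Phi_{j+1}$ has size $\rho A_j$ at scale $\ell'$, with $\nu+1$ in place of $\nu$.

Finally, $e_{j+1}-e_j\le\epsilon$ and $(\ell')^H\le Ch^{H(1-e^*)}\le Ch^\epsilon$. Therefore $\rho\le Ch^{(1-H)(e_{j+1}-e_j)}$, that is, $\rho A_j\le CA_{j+1}$. ∎

#### 4.2.2 Removal of the bias

**Proposition 4.7.** *If $X$ has drift $b(\cdot,\theta)$, then uniformly in $t\in[0,1]$,*
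$$
h\sum_{i<\lfloor nt\rfloor}\big(Q_i-\Psi_n(X_{t_i},\theta)\big)=h^{1/2}N^h_t+O_2(h^{1/2+\kappa}).
$$

*Proof.* We omit $\theta$ and write $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_i}]$. All sums are over $i<\lfloor nt\rfloor$.

If $Z_i$ is $\mathcal F_{t_{i+1}}$-measurable with $\|Z_i\|_2\le A$, and $1\le k\le n$, then
$$
h\sum\big(Z_i-\mathbb E_i[Z_{i+k}]\big)=O_2\big(A\sqrt{kh}\big). \tag{12}
$$
Indeed, replacing $Z_i$ by $Z_{i+k}$ in the sum costs at most $2Akh$. The variables $Z_{i+k}-\mathbb E_i[Z_{i+k}]$ are orthogonal when their indices differ by more than $k$, which gives (12).

Let $M^i=S_{t_i}(x_0+g)$ be the forward curve of $X$ at time $t_i$. It is $\mathcal F_{t_i}$-measurable and $M^i_0=X_{t_i}$. By (b) and (c), $[M^i]_\ell=O(1)$ for all $\ell\le1$. Lemma 4.6 then gives $\Phi_j(M^i)=O(A_j)$.

Split the integrals at $t_i$ and use pathwise uniqueness. This shows that $X_{t_i+\cdot}$ and $M^{i+k}$ equal $Y^m$ and $S_{kh}(m)$ at $m=M^i$, when the latter are built on $W_{t_i+\cdot}-W_{t_i}$. This Brownian motion is independent of $\mathcal F_{t_i}$. So $\mathbb E_i[Q_i]=\Phi_0(M^i)$ and, by (9),
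$$
\begin{aligned}
\mathbb E_i[Q_{i+k_1}]&=\psi_1(X_{t_i})+\Phi_1(M^i),\\
\mathbb E_i\big[\Phi_j(M^{i+k_{j+1}})\big]&=\psi_{j+1}(X_{t_i})+\Phi_{j+1}(M^i).
\end{aligned}
$$
It follows that
$$
Q_i-\Psi_n(X_{t_i})=\big(Q_i-\mathbb E_i[Q_{i+k_1}]\big)+\sum_{j=1}^{J-1}\Big(\Phi_j(M^i)-\mathbb E_i\big[\Phi_j(M^{i+k_{j+1}})\big]\Big)+\Phi_J(M^i).
$$
We multiply by $h$, sum over $i$, and treat the three parts in reverse order.

The last part is $O(A_J)$, and $(1-H)e^*>1/2$.

By (12), the $j$-th middle term has $\mathbf L^2$ norm at most
$$
CA_j\sqrt{\ell_{j+1}}\le Ch^{1/2+e_j(1-2H-\epsilon)/2},
$$
and $\epsilon<1-2H$.

For the first part, Lemma 3.3 gives $Q_i-\xi_i^2=O(h^\beta+(i+1)^{H-1})$. According to which of the two bounds is larger, write $Q_i-\xi_i^2=Z_i+Z_i'$ with $Z_i=O(h^\beta)$ and $Z_i'=O((i+1)^{H-1})$, one of the two being zero. By (12), the $Z_i$ contribute $O_2(h^\beta\sqrt{\ell_1})$, which is $O_2(h^{1/2+\kappa})$ because $e_1\le\epsilon<\beta$. By the triangle inequality, the $Z_i'$ contribute $O(h^{1-H})$.

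There remains, with $\eta_i=\mathbb E_i[\xi_{i+k_1}]$,
$$
h\sum\big(\xi_i^2-\mathbb E_i[\xi_{i+k_1}^2]\big)=h^{1/2}N^h_t-h\sum\big(\eta_i^2-\mathbb E[\eta_i^2]\big).
$$
The sequence $(\eta_i)$ is Gaussian, and for $l\ge0$,
$$
|\mathbb E[\eta_i\eta_{i+l}]|\le\int_{k_1+1}^\infty|f_\alpha(u)f_\alpha(u+l)|\,du\le C(k_1+l)^{H-3/2}.
$$
By Wick's formula the last sum is $O_2(h^{1/2}k_1^{H-1})$. Since $k_1\ge n^{e_1}$, the proposition is proved. ∎

We also need the dependence of $\Psi_n$ on $\theta$. We obtain it by comparing the two expansions of the quadratic variation.

**Lemma 4.8.** *We have $|\partial_\theta\Psi_n-c_1h^\beta\partial_\theta\partial_xb|_\infty\le Ch^{\beta+\kappa}$.*

*Proof.* Let $R=\Psi_n-c_0-c_1h^\beta\partial_xb$, and let $a=|R|_\infty$, the supremum being over $\mathbb R\times\mathbb R^d$. By Lemma 4.6, $R$ and each of its derivatives are bounded uniformly in $n$. We apply in each variable the Landau–Kolmogorov inequality $|f'|_\infty\le C_k|f|_\infty^{1-1/k}|f^{(k)}|_\infty^{1/k}$. For every $k\ge2$ it gives
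$$
|\partial_xR|_\infty+|\partial_\theta R|_\infty\le C_k\,a^{1-1/k}. \tag{13}
$$

By Propositions 3.4 and 4.7, there is $\kappa_0\in(0,1)$ such that
$$
h\sum_{i<\lfloor nt\rfloor}R(X_{t_i},\theta)=O_2(h^{\beta+\kappa_0}),
$$
uniformly in $t$, $x_0$ and $\theta$. Take a grid point $t$ between $h^{\kappa_0/2}$ and $2h^{\kappa_0/2}$, and divide by $t$. For $t_i\le t$, (5) gives $R(X_{t_i},\theta)=R(x_0,\theta)+O(t^H|\partial_xR|_\infty)$. Taking the supremum over $(x_0,\theta)$, we obtain
$$
a\le Ch^{\beta+\kappa_0/2}+C_kh^{\kappa_0H/2}a^{1-1/k}.
$$
Hence $a\le C_k(h^{\beta+\kappa_0/2}+h^{k\kappa_0H/2})$. We conclude by choosing $k$ large and using (13) again. ∎

#### 4.2.3 Proof of Theorems 4.1 and 4.2

We build the solutions for all $\theta^\star\in\Theta$ from the same noise $G$. Set
$$
U_n=\widehat F^n-F^n(\theta^\star),\qquad \varepsilon_n=\sup_{t\le1,\ \theta\in\Theta}|\partial_\theta F^n_t(\theta)-\partial_\theta F_t(\theta)| .
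$$
Uniformly in $\theta^\star$, we have
$$
\mathbb E\|U_n\|^2\le Cr_n^2,\qquad \mathbb E[\varepsilon_n]\le Ch^\kappa . \tag{14}
$$
For $\beta<1/2$ this follows from Proposition 4.7, Lemma 4.8 and (5). For $\beta=1/2$ it follows from Theorem 3.2 and (5).

Consider the triples $(\theta^\star,\theta,e)$ with $\theta^\star,\theta\in\Theta$, $|e|=1$ and $\theta-\theta^\star=|\theta-\theta^\star|e$. They form a compact set. On it, consider the function
$$
\Big\|\int_0^1e\cdot\partial_\theta F\big(\theta^\star+s(\theta-\theta^\star)\big)\,ds\Big\|,
$$
where $F$ is computed along the solution with parameter $\theta^\star$. This function is continuous. Almost surely none of the solutions is constant, and then A3 shows that the function is positive. Its minimum $\lambda$ is thus an almost surely positive random variable that does not depend on $\theta^\star$ or $n$. In particular, $\mathcal I$ is invertible.

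Since $\mathbb C_n(\widehat\theta_n)\le\mathbb C_n(\theta^\star)$,
$$
(\lambda-\varepsilon_n)\,|\widehat\theta_n-\theta^\star|\le\|F^n(\widehat\theta_n)-F^n(\theta^\star)\|\le2\|U_n\| .
$$
Together with (14), this proves Theorem 4.1.

Now let $\beta<1/2$ and let $\theta^\star$ be interior. With probability tending to one, $\partial_\theta\mathbb C_n(\widehat\theta_n)=0$, that is,
$$
\int_0^1\partial_\theta F^n_t(\widehat\theta_n)\big(F^n_t(\widehat\theta_n)-F^n_t(\theta^\star)\big)dt=\int_0^1\partial_\theta F^n_t(\widehat\theta_n)\,U_n(t)\,dt .
$$
By Proposition 4.7, $r_n^{-1}U_n(t)=c_1^{-1}N^h_t+O_2(h^\kappa)$. Using (14) and consistency, we obtain
$$
\big(\mathcal I+o_{\mathbb P}(1)\big)\,r_n^{-1}(\widehat\theta_n-\theta^\star)=c_1^{-1}\int_0^1\partial_\theta F_t(\theta^\star)\,N^h_t\,dt+o_{\mathbb P}(1).
$$
The function $t\mapsto\partial_\theta F_t(\theta^\star)$ is Lipschitz with a deterministic constant. By Lemma 5.2(1), the last integral differs from its Riemann sum of mesh $\tau$ by $O_2(\sqrt{\tau+h})$. By Lemma 5.2(3), the Riemann sum converges stably. Letting $n\to\infty$ and then $\tau\to0$ proves Theorem 4.2. ∎

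#### 4.2.4 Proof of Theorem 4.3

Fix $\theta$ and a unit vector $e\in\mathbb R^d$. A dot denotes the derivative with respect to $\theta$ in the direction $e$. We omit the argument $\theta$ and write $b'=\partial_xb$. Then $\dot X$ is the unique solution of
$$
\dot X=K\star\big(\dot b(X)+b'(X)\dot X\big). \tag{15}
$$
We construct a perturbation of $W$ that has the same first order effect as $\dot X$ at the observation times.

*Step 1: construction.* Let $\Pi$ be piecewise linear interpolation on the grid $(t_i)$. The kernel $L=K_{1-\alpha}$ satisfies $K_\alpha\star L=1$. So for a continuous $q$ with $q_0=0$, the function $\Lambda q=L\star(\Pi q)'$ satisfies $K_\alpha\star\Lambda q=\Pi q$.

Let $a=\dot b(X)-\dot b(x_0)$, and define $(q,v)$ by
$$
q=K\star\big(a+b'(X)v\big),\qquad v=q-\Pi q .
$$
By Lemma 5.1, the operator $\phi\mapsto(\mathrm{Id}-\Pi)(K\star\phi)$ has norm at most $Ch^\beta$ on $\mathcal C([0,1])$. For large $n$ this linear system therefore has a unique solution. We set
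$$
u=\Lambda q+\dot b(x_0)K_{\beta+1-\alpha}.
$$
The second term is in $\mathbf L^2(0,1)$ because $\beta>H$. By construction,
$$
K_\alpha\star u=K\star\big(\dot b(X)+b'(X)v\big)-v .
$$

Let $Z$ be the derivative of $X$ with respect to the path $G^0$, in the direction $K_\alpha\star u$. It solves $Z=K_\alpha\star u+K\star(b'(X)Z)$. Hence $Z+v$ solves (15), and $Z+v=\dot X$. Since $v$ vanishes on the grid, $Z_{t_i}=\dot X_{t_i}$ for all $i$.

*Step 2: integration by parts.* We use Malliavin calculus with respect to $(W_t-W_0)_{0\le t\le1}$, conditionally on $\mathcal F_0$. For fixed $n$, the map $G^0\mapsto u$ from $\mathcal C([0,1])$ to $\mathbf L^2(0,1)$ is $\mathcal C^1$, bounded, and has a bounded derivative. Thus $u$ has a square integrable Malliavin derivative $Du$. By [18, Proposition 1.3.1], its Skorokhod integral exists and satisfies
$$
\mathbb E[\delta(u)^2]\le\mathbb E\|u\|^2+\mathbb E\|Du\|_{HS}^2 .
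$$
Let $\varphi$ be a bounded $\mathcal C^1$ function of the sample, with bounded gradient. Since $\langle DX_{t_i},u\rangle=Z_{t_i}=\dot X_{t_i}$, the duality between $D$ and $\delta$ gives
$$
e\cdot\partial_\theta\,\mathbb E[\varphi]=\mathbb E\langle D\varphi,u\rangle=\mathbb E[\varphi\,\delta(u)].
$$

Let $\overline G$ be a copy of $G^0$ independent of $W$. An overline will denote the derivative with respect to $G^0$ in the direction $\overline G$. Expanding $\overline G$ in an orthonormal basis of the Cameron–Martin space shows that $\mathbb E\|Du\|^2_{HS}=\mathbb E\|\overline u\|^2$, and $\overline u=\Lambda\overline q$. Therefore
$$
\mathbb E[\delta(u)^2]\le C\big(1+\mathbb E\|\Lambda q\|^2+\mathbb E\|\Lambda\overline q\|^2\big).
$$

*Step 3: bounds on $q$ and $\overline q$.* We have $a_0=0$ and $a_t-a_s=O(|t-s|^H)$. Lemma 5.1 gives
$$
\|q_t-q_s\|_p\le C|t-s|^{H+\beta}+C|t-s|^\beta\sup_r\|v_r\|_p .
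$$
For $t\in[t_i,t_{i+1}]$, $v_t$ is a convex combination of $q_t-q_{t_i}$ and $q_t-q_{t_{i+1}}$. Hence the finite quantity $\sup_r\|v_r\|_p$ is at most $Ch^{H+\beta}+Ch^\beta\sup_r\|v_r\|_p$, where the second constant does not depend on $p$. For large $n$ we conclude that
$$
v_t=O(h^{H+\beta}),\qquad q_{t_i}-q_{t_j}=O(|t_i-t_j|^{H+\beta}).
$$

Next, $\overline X=\overline G+K\star(b'(X)\overline X)$. So $\overline X_0=0$, $|\overline X|_\infty\le C|\overline G|_\infty$ and $\overline X_t-\overline X_s=O(|t-s|^H)$. It follows that $\overline a=\partial_x\dot b(X)\overline X$ vanishes at $0$ and has increments $O(|t-s|^H)$. Moreover,
$$
\overline q=K\star\big(\overline a+b''(X)\overline Xv+b'(X)\overline v\big),\qquad \overline v=\overline q-\Pi\overline q .
$$
The new term $b''(X)\overline Xv$ is $O(h^{H+\beta})$. It adds $C|t-s|^\beta h^{H+\beta}$ to the bound on the increments. The same argument therefore gives $\overline v_t=O(h^{H+\beta})$ and $\overline q_{t_i}-\overline q_{t_j}=O(|t_i-t_j|^{H+\beta})$.

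Lemma 5.3 now yields $\mathbb E[\delta(u)^2]\le Cr_n^{-2}$. Hence $|\partial_\theta\mathbb E[\varphi]|\le Cr_n^{-1}|\varphi|_\infty$. We integrate between $\theta$ and $\theta'$ and take the supremum over $|\varphi|_\infty\le1$. This proves (10).

*Step 4: the minimax bound.* Fix an integer $M$, let $0<a\le1/(2M)$, and put $\theta_k=\theta^\star+2kar_ne$ for $0\le k<M$. For any estimator $\widetilde\theta_n$, the events $E_k=\{|\widetilde\theta_n-\theta_k|<ar_n\}$ are disjoint. So $P^n_{\theta^\star}(E_k)\le1/M$ for some $k$. For this $k$, (10) gives
$$
P^n_{\theta_k}(E_k)\le1/M+CMa .
$$
We conclude by letting $a\to0$ and then $M\to\infty$. ∎

## 5 Appendix

**Lemma 5.1.** *Let $\phi$ be a continuous process and let $0\le s<t\le4$.*

1. *We have $|K\star\phi(t)-K\star\phi(s)|\le C(t-s)^\beta|\phi|_\infty$ and $\|K\star\phi(t)-K\star\phi(s)\|_p\le C(t-s)^\beta\sup_r\|\phi_r\|_p$, with $C$ independent of $p$.*
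2. *Let $\beta\le1/2$ and $\phi_0=0$, and extend $\phi$ by zero to negative times. Then*
$$
K\star\phi(t)-K\star\phi(s)=\int_{-\infty}^t[K(t-r)-K(s-r)](\phi_r-\phi_s)\,dr. \tag{16}
$$
*For $0\le\gamma<1-\beta$,*
$$
\int_{-\infty}^t|K(t-r)-K(s-r)|\,|r-s|^\gamma dr=C_\gamma(t-s)^{\beta+\gamma}. \tag{17}
$$
*In particular, if $\phi$ has increments $O(|t-s|^H)$, then $K\star\phi$ has increments $O(|t-s|^{H+\beta})$.*

*Proof.* Formula (17) holds for any $\beta<1$ by scaling. The constant is finite because the integrand decays as $|r|^{\beta+\gamma-2}$. The first assertion follows from (17) with $\gamma=0$ and Minkowski's inequality, and it is immediate for $\beta=1$. The identity (16) holds because $\int_{-\infty}^t[K(t-r)-K(s-r)]\,dr=0$. The last claim follows from (16) and (17), since $H<1-\beta$. ∎

**Lemma 5.2.** *Let $s,t\in[0,1]$ and $0<h\le h'\le1$.*

1. *$\|N^h_t-N^h_s\|_2^2\le C(|t-s|+h)$.*
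2. *$0\le\mathbb E[N^h_tN^{h'}_t]\le C(h/h')^{1/2}$.*
3. *As $h\to0$, the finite-dimensional distributions of $N^h$ converge to those of $c_2B$, stably with respect to $\sigma(W)$, where $B$ is a Brownian motion independent of $W$.*

*Proof.* The sequence $(\xi_i)$ is a fractional Gaussian noise with covariance $c_0\varrho$. This covariance is summable because $H<1/2$. The first assertion follows from Wick's formula.

Let $\eta\in\mathbf L^2(\Omega)$ and $a_i=\mathbb E[\eta\xi_i]$. Summability gives, for any finite set of indices,
$$
\sum a_i^2=\mathbb E\Big[\eta\sum a_i\xi_i\Big]\le C\|\eta\|_2\Big(\sum a_i^2\Big)^{1/2}.
$$
Thus $\sum a_i^2\le C\|\eta\|_2^2$. Denote by $(\xi'_j)$ the sequence with step $h'$. Then
$$
\mathbb E[N^h_tN^{h'}_t]=2\sqrt{hh'}\sum_{j<\lfloor t/h'\rfloor}\ \sum_{i<\lfloor t/h\rfloor}\mathbb E[\xi'_j\xi_i]^2\le C\sqrt{hh'}/h' .
$$

For the third assertion we use two classical theorems. By the Breuer–Major theorem [4], the normalized centered sums of squares of a stationary Gaussian sequence with square summable covariance converge to a multiple of Brownian motion in finite-dimensional distributions. Here the multiple is $c_2$. By the Peccati–Tudor theorem [21], a vector of multiple Wiener integrals of fixed orders converges jointly to a Gaussian vector if its covariance converges and each component is asymptotically Gaussian. We apply this to finitely many values of $N^h$ together with finitely many increments of $W$. The two groups are orthogonal, hence independent in the limit. This gives stable convergence. ∎

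**Lemma 5.3.** *Let $\beta\le1/2$ and $h=1/n$ with $n\ge2$. Assume that $q_0=0$ and $\|q_{t_i}-q_{t_j}\|_2\le|t_i-t_j|^{H+\beta}$ for $0\le i,j\le n$. Then $\mathbb E\|\Lambda q\|^2\le Cr_n^{-2}$.*

*Proof.* Let $w=\Pi q$ on $[0,1]$. Extend it by $w_t=0$ for $t<0$ and $w_t=w_1(2-t)_+$ for $t>1$. Then $w$ is supported in $[0,2]$, $\|w_t\|_2\le1$, and for $0<\tau\le1$,
$$
\|w_{t+\tau}-w_t\|_2\le C\min\big(\tau h^{H+\beta-1},\ \tau^{H+\beta}\big).
$$
On $[0,1]$, $\Lambda q$ coincides with $K_{1-\alpha}\star w'$, whose Fourier transform is $(\mathrm i\omega)^\alpha\widehat w(\omega)$. Since $0<\alpha<1$, Plancherel's formula gives
$$
\|\Lambda q\|^2\le\frac1{2\pi}\int_{\mathbb R}|\omega|^{2\alpha}|\widehat w(\omega)|^2d\omega=C\int_0^\infty\tau^{-2-2H}\int_{\mathbb R}|w_{t+\tau}-w_t|^2\,dt\,d\tau .
$$
We take expectations and split the integral at $\tau=h$ and $\tau=1$. This yields
$$
\mathbb E\|\Lambda q\|^2\le C\Big(h^{2\beta-1}+\int_h^1\tau^{2\beta-2}d\tau+1\Big)\le Cr_n^{-2}.\qquad∎
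$$

## References

[1] E. Abi Jaber and O. El Euch. Markovian structure of the Volterra Heston model. *Statist. Probab. Lett.* 149 (2019).

[2] E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. *Ann. Appl. Probab.* 29 (2019).

[3] P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou. Statistical inference for fractional diffusions. arXiv:2604.03722.

[4] P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* 13 (1983).

[5] P. Cheridito. Mixed fractional Brownian motion. *Bernoulli* 7 (2001).

[6] C. H. Chong, T. Delerue and G. Li. When frictions are fractional: rough noise in high-frequency data. arXiv:2106.16149.

[7] C. H. Chong, T. Delerue and F. Mies. Rate-optimal estimation of mixed semimartingales. arXiv:2207.10464.

[8] X. Dai, J. Hong, D. Sheng and T. Zhou. Strong error analysis of Euler methods for overdamped generalized Langevin equations with fractional noise: nonlinear case. arXiv:2201.07592.

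[9] A. Gloter and N. Yoshida. Drift estimation for rough processes under small noise asymptotic: QMLE approach. arXiv:2510.09028.

[10] E. Gobet. Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. *Bernoulli* 7 (2001).

[11] P. Gonçalves and M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. *Arch. Ration. Mech. Anal.* 212 (2014).

[12] Y. Hu, D. Nualart and H. Zhou. Drift parameter estimation for nonlinear stochastic differential equations driven by fractional Brownian motion. arXiv:1803.01032.

[13] M. Huebner and B. L. Rozovskii. On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. *Probab. Theory Related Fields* 103 (1995).

[14] I. A. Ibragimov and Y. A. Rozanov. *Gaussian Random Processes.* Springer, 1978.

[15] S. C. Kou. Stochastic modeling in nanoscale biophysics: subdiffusion within proteins. *Ann. Appl. Stat.* 2 (2008).

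[16] S. C. Kou and X. S. Xie. Generalized Langevin equation with fractional Gaussian noise: subdiffusion within a single protein molecule. *Phys. Rev. Lett.* 93 (2004).

[17] L. Li, J.-G. Liu and J. Lu. Fractional stochastic differential equations satisfying fluctuation-dissipation theorem. *J. Stat. Phys.* 169 (2017).

[18] D. Nualart. *The Malliavin Calculus and Related Topics.* 2nd ed., Springer, 2006.

[19] D. Nualart and Y. Ouknine. Regularization of differential equations by fractional noise. *Stochastic Process. Appl.* 102 (2002).

[20] F. Panloup, S. Tindel and M. Varvenne. A general drift estimation procedure for stochastic differential equations with additive fractional noise. arXiv:1903.10769.

[21] G. Peccati and C. A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. *Séminaire de Probabilités XXXVIII*, Springer, 2005.

[22] S. G. Samko, A. A. Kilbas and O. I. Marichev. *Fractional Integrals and Derivatives.* Gordon and Breach, 1993.

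[23] H. van Zanten. When is a linear combination of independent fBm's equivalent to a single fBm? *Stochastic Process. Appl.* 117 (2007).

[24] F. Viens and J. Zhang. A martingale approach for fractional Brownian motions and related path dependent PDEs. *Ann. Appl. Probab.* 29 (2019).

[25] S. C. Weber, A. J. Spakowitz and J. A. Theriot. Bacterial chromosomal loci move subdiffusively through a viscoelastic cytoplasm. *Phys. Rev. Lett.* 104 (2010).
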